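# Hilbert-Kunz functions of simple singularities in every dimension and characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

### The goal of this paper and an outline of the main ideas

Hilbert-Kunz theory grew out of the work of Kunz [Ku] and Monsky [Mo]. For a local ring $(R,\mathfrak m)$ of dimension $d$ and characteristic $p>0$ it studies
$$\operatorname{HK}(R,p^e)=\operatorname{length}\big(R/\mathfrak m^{[p^e]}\big)\quad\text{and}\quad e_{\rm HK}(R)=\lim_{e\to\infty}\frac{\operatorname{HK}(R,p^e)}{p^{de}}.$$
Brinkmann determined this function for the surface rings of type ADE (cf. [Br1], [Br2]). At the end of his thesis he proposed to treat the higher-dimensional rings obtained by adding squares of new variables, and he explained why his syzygy modules are not suited to this.

We compute the Hilbert-Kunz function of **every simple singularity of every dimension $d\ge2$ in every positive characteristic**. By the classification of Greuel and Kröning ([GK], tabulated in [Ta, Section 2]), over an algebraically closed field these are complete hypersurfaces $R$ with an equation $g+Q$ of the following kind.

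- For odd $p$ we have $Q=U_1^2+\dots+U_m^2$ with $m=d-1$. The polynomial $g$ is either *classical* or *exceptional*.
  - In the classical case $g=Y^\varepsilon(X^a+Y^b)$, where $(\varepsilon,a,b)$ is $(0,2,n+1)$, $(1,2,n-2)$, $(0,3,4)$, $(1,3,2)$, $(0,3,5)$ for the types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.
  - The five exceptional polynomials occur for $p=3,5$. They are listed in the second theorem below.
- For $p=2$ we have $Q=U_1U_2+\dots+U_{m-1}U_m$. The polynomial $g$ has one of the shapes listed in the third theorem below.

For surfaces the problem is settled by Brinkmann's work, apart from non-classical equations in small characteristic, which are easy. In higher dimension the following was known.

- Seibert [Se] proved rationality results for rings of finite Cohen-Macaulay type, and Monsky and Teixeira [MT1], [MT2] did so for sums of power series in two variables. Both give algorithms rather than formulas for these families.
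- Diagonal equations are covered by the algorithm of Han and Monsky [HM]; see also [CSTZ].
- Explicit formulas exist for $A_1$ (cf. [PSSY], [Me]), and for $A_1$ and $A_2$ in characteristic two (cf. [CR1]).
- Castillo-Rey [CR2] recently computed the limit of $e_{\rm HK}$ as $p\to\infty$ for all types.

To our knowledge, the functions in fixed characteristic had not been determined for the remaining equations in dimension at least three. For diagonal equations in odd characteristic our formula only reorganizes [HM].

We describe the Hilbert-Kunz function through the sequence $\beta(e):=\operatorname{HK}(R,p^{e+1})-p^d\operatorname{HK}(R,p^e)$. Since $\operatorname{HK}(R,1)=1$, we have
$$\operatorname{HK}(R,p^e)=p^{de}+\sum_{i=0}^{e-1}\beta(i)\,p^{d(e-1-i)},\qquad e_{\rm HK}(R)=1+\sum_{i\ge0}\beta(i)\,p^{-d(i+1)}.$$

The idea is to separate $g$ from $Q$. We attach a sequence $\beta_J$ to each ideal $J$ in the variables of $g$, with $\beta=\beta_{\mathfrak m}$, and prove
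$$\beta_J(e+1)=\sum_{j=0}^{p-1}w_j\,\beta_{(J^{[p]}:g^j)}(e).$$
The weights $w_j$ depend only on $Q$ and $p$, while the colon ideals depend only on $g$. It then remains to follow finitely many classes of ideals, and one computation serves all dimensions. The use of these colon ideals and of their classes is due to Monsky and Teixeira [MT1]. The self-similarity behind the weights comes from [HM] and was used for quadrics in [Me].

**Theorem** (cf. Theorem 3.1). *Let $p$ be odd and $g$ classical. Let $A$ be the square matrix of size $ab$ and $\kappa$ the vector defined explicitly in Section 3.1. Then $\beta(e)$ is the first entry of $A^e\kappa$. Equivalently, with $x=(p^d-A)^{-1}\kappa$,*
$$\operatorname{HK}(R,p^e)=(1+x_{(1,1)})\,p^{de}-(A^ex)_{(1,1)}.$$

The size of $A$ depends neither on $p$ nor on $d$. The periodic constant terms found by Brinkmann do not persist in higher dimension. Already for the fourfold $D_5$ the tail of the function involves powers of irrational numbers (cf. Example 4.3).

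**Theorem** (cf. Theorem 3.2). *The exceptional types have the following sequences, where $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.*

| $p$ | type and $g$ | $\beta(e)$ |
|---|---|---|
| 3 | $E_6^1$: $X^3+Y^4+X^2Y^2$; $E_7^1$: $X^3+XY^3+X^2Y^2$; $E_8^2$: $X^3+Y^5+X^2Y^2$ | $8\cdot2^{(d-2)(e+1)}$ |
| 3 | $E_8^1$: $X^3+Y^5+X^2Y^3$ | $9\cdot2^{d-2}$ for $e=0$, then $0$ |
| 5 | $E_8^1$: $X^3+Y^5+XY^4$ | $(15F_d+9F_{d-1})\,F_{d-1}^{\,e}\,2^{(d-2)(e+1)}$ |

**Theorem** (cf. Theorem 3.4). *Let $p=2$ and $w=2^{m/2-1}$. Then $\beta(e)=w^{e+1}\eta(e)$ with $\eta$ as follows.*

| $m$ | type and $g$ | $\eta(e)$, $e=0,1,\dots$ |
|---|---|---|
| $d$ | $A_n$: $X^{n+1}$ | $2\operatorname{dist}(2^e,(n+1)\mathbb Z)$ |
| $d-2$ | $D,E$: $g\in Z^2+(X,Y,Z)^3$, with a term $XYZ$ | $6\cdot2^e$ |
| $d-2$ | $D,E$: $g\in Z^2+(X,Y,Z)^3$, without a term $XYZ$ | $8,0,0,\dots$ |
| $d-1$ | $A_1$: $XY$ | $2^{e+1}$ |
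| $d-1$ | $A_n$, $n\ge2$: $g\in X^2+(Y^2)$ | $4,0,0,\dots$ |
| $d-1$ | $D_4$: $XY(X+Y)$ | $4$ |
| $d-1$ | $D_n$, $n\ge5$: $g=Yh$ with $h\in X^2+(Y^2)$ | $\max(4,2^{e+1})$ |
| $d-1$ | $E_6^0$: $X^3+Y^4$ | $4,8,0,0,\dots$ |
| $d-1$ | $E_6^1$: $X^3+Y^4+XY^3$ | $4,6$, then $\eta(e+2)=2\eta(e)$ |
| $d-1$ | $E_7$: $X^3+XY^3$ | $2^{e+1}+2$ |
| $d-1$ | $E_8$: $X^3+Y^5$ | $4,8,4,8,\dots$ |

*The first three rows are the even dimensions, and the others are the odd dimensions.*

### Summary of the paper

Section 1 extracts from the work of Han and Monsky the property of Han's function that we need. Section 2 proves the recursion for an arbitrary $g$, and Section 3 solves it case by case. Section 4 treats $F$-signatures, the dependence on $p$ and some examples, and ends with open questions.

### Notations and conventions

- The field $k$ is algebraically closed of characteristic $p$, and $q=p^e$. We write $\dim$ for $\dim_k$ and $k[[\,\cdot\,]]$ for power series rings.
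- For functions of $t$ we put $\Delta\varphi(t)=\varphi(t+1)-\varphi(t)$. We write $\varphi\approx\psi$ if $\varphi-\psi$ is an affine function of $t$.
- For $0\le l,j<p$ we put $I(l,j):=[\,|l-j|,\ \min(l+j,\,2p-2-l-j)\,]\cap\mathbb Z$. Both end points have the parity of $l+j$.
- Matrices of size $p$ or $q$ are indexed from $0$, and $\mathbf 1$ is the $q\times q$ matrix of ones.

## 1. Han's function

For $r,s,t\in\mathbb N$ let
$$D(r,s,t):=\dim k[X,Y]/(X^r,Y^s,(X+Y)^t).$$
We extend $D$ to $[0,\infty)^3$ by linear interpolation in each variable. The function is symmetric, and $D(q,s,t)=st$ for $s,t\le q$.

Let $\Gamma$ be the representation ring of finite-dimensional nilpotent $k[T]$-modules, where $T$ acts on tensor products as $T\otimes1+1\otimes T$. Let $\delta_r$ be the class of $k[T]/(T^r)$ and $\lambda_r=(-1)^r(\delta_{r+1}-\delta_r)$. Let $\alpha$ count Jordan blocks. Then $D(r,s,t)=\alpha(\delta_r\delta_s\delta_t)$. From $\alpha(\delta_r\delta_s)=\min(r,s)$ we see that $\alpha(\lambda_r\lambda_s)$ is $1$ for $r=s$ and $0$ otherwise.

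**Theorem 1.1** (Han, Monsky / Monsky, Teixeira).

1. *For $0\le l,j<p$ we have $\lambda_l\lambda_j=\sum_{i\in I(l,j)}\lambda_i$.*
2. *For $0\le\rho<q$ and $i\ge0$ we have $\lambda_\rho\lambda_{qi}=\lambda_{qi+\rho}$ and $\lambda_\rho\lambda_{q-1}=\lambda_{q-1-\rho}$.*
3. *The additive map $\theta$ with $\theta(\lambda_i)=\lambda_{qi}\lambda_{q-1}^{\,i}$ is a ring endomorphism of $\Gamma$.*

*Proof.* See [HM, Theorems 2.5 and 3.4] and [MT2, Theorem 2.13]. Our $\theta$ is the $e$-th iterate of the map considered there. See also [Me, Section 2]. ∎

The forward difference of $D$ in all three variables is $\chi(r,s,t):=(-1)^{r+s+t}\alpha(\lambda_r\lambda_s\lambda_t)$. Part 1 therefore gives, for integers $r,s,t\le p$,
$$D(r,s,t)=\sum_{l<s,\ j<t}\ \sum_{i\in I(l,j),\ i<r}(-1)^{i+l+j}.\tag{1.1}$$

For $\rho\in[0,q]$ let $M_q(\rho)$ be the symmetric $q\times q$ matrix of the mixed differences $\Delta_\sigma\Delta_\tau D(\rho,\sigma,\tau)$, where $0\le\sigma,\tau<q$. We have $M_q(0)=0$ and $M_q(q)=\mathbf 1$, and all row sums of $M_q(\rho)$ equal $\rho$.

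**Lemma 1.2.** *Let $0\le i,l,j<p$ and $\rho\in[0,q]$. Put*
$$\rho^*:=\begin{cases}0&\text{if }i<\min I(l,j),\\ \rho&\text{if }i\in I(l,j)\text{ and }i+l+j\text{ is even},\\ q-\rho&\text{if }i\in I(l,j)\text{ and }i+l+j\text{ is odd},\\ q&\text{if }i>\max I(l,j).\end{cases}$$

1. *The $q\times q$ block in position $(l,j)$ of $M_{pq}(qi+\rho)$ is $M_q(\rho^*)$.*
2. *The difference $D(qi+\rho,ql+\sigma,qj+\tau)-D(\rho^*,\sigma,\tau)$ is an affine function of $(\sigma,\tau)\in[0,q]^2$.*

*Proof.* By interpolation it suffices to treat integral arguments. For $\rho<q$, Theorem 1.1 gives $\lambda_{qi+\rho}=\theta(\lambda_i)\lambda_{q-1}^i\lambda_\rho$. It also gives $\alpha(\theta(x)y)=\alpha(x)\alpha(y)$ for $y$ in the subring spanned by $\lambda_0,\dots,\lambda_{q-1}$. Hence, for $\rho,\sigma,\tau<q$,
$$\chi(qi+\rho,ql+\sigma,qj+\tau)=\begin{cases}0&\text{if }i\notin I(l,j),\\ \chi(\rho,\sigma,\tau)&\text{if }i\in I(l,j),\ i+l+j\text{ even},\\ -\chi(q-1-\rho,\sigma,\tau)&\text{if }i\in I(l,j),\ i+l+j\text{ odd}.\end{cases}$$
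We sum over the first argument. The block is $0$ until $i$ enters $I(l,j)$. It then passes alternately from $0$ to $\mathbf 1$ as $M_q(\rho)$ and back as $M_q(q-\rho)$. Both end points of $I(l,j)$ are of the first kind, so afterwards the block stays $\mathbf 1$. This proves part 1.

Consequently the difference in part 2 is a function of $\sigma$ plus a function of $\tau$. For $\tau=0$ it equals $D(r,ql+\sigma,qj)$ with $r=qi+\rho$. The $k[Y]$-module $k[X,Y]/(X^r,(X^q+Y^q)^j)$ is extended from $k[Y^q]$, so the sizes of its Jordan blocks are multiples of $q$. Thus $D(r,ql+\sigma,qj)$ is affine in $\sigma\in[0,q]$. The edge $\sigma=0$ is symmetric. ∎

## 2. A recursion for Hilbert-Kunz functions

Let $P$ be a power series ring over $k$ in $\nu$ variables with maximal ideal $\mathfrak m$, and let $0\ne g\in\mathfrak m$. We consider ideals $J\subseteq P$ with $\dim P/(J,g)<\infty$, including $J=P$. For $0\le t\le q$ and $0\le j<p$ put
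$$\varphi^q_J(t):=\dim P/(J^{[q]},g^t)\quad\text{and}\quad J_j:=(J^{[p]}:g^j).$$

### 2.1. Manipulating ideals

Rules of the following kind go back to [MT1]. Part 5 is a finite-level version of the reflection formula in [CR2].

**Lemma 2.1.**

1. *We have $\varphi_J^{pq}(qj+t)=\varphi_J^{pq}(qj)+\varphi^q_{J_j}(t)$. Moreover $\varphi_J^{pq}(qj)=q^\nu\varphi_J^p(j)$ for $0\le j\le p$.*
2. *The function $\varphi_J^q$ depends only on $J+(g)$. It is affine if $J+(g)$ is generated by $g$ and $\nu-1$ further elements, or if $J+(g)=P$.*
3. *If $\nu=2$ and $h$ is coprime to $g$, then $\varphi^q_{hJ}\approx\varphi^q_J$.*
4. *Let $V$ be an ideal with $\nu-1$ generators such that $(V,g)$ is $\mathfrak m$-primary. If $g\equiv hh'$ modulo $V$, then $\varphi^q_{(h',V)}(t)\approx\varphi^q_{(h,V)}(q-t)$.*
5. *If $g$ has order two, then $\varphi^q_{\mathfrak m}(t)\approx\varphi^q_{\mathfrak m}(q-t)$ and $\Delta\varphi^q_{\mathfrak m}(t)+\Delta\varphi^q_{\mathfrak m}(q-1-t)=2q^{\nu-1}$.*

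*Proof.* Flatness of the Frobenius gives $(J^{[pq]}:g^{qj})=J_j^{[q]}$, and $q$-th Frobenius powers multiply colengths by $q^\nu$. This proves part 1.

Part 2 follows from $g^q\in(g^t)$ and from the linearity of $t\mapsto\dim P/(V^{[q]},g^t)$ for a system of parameters $(V,g)$. In part 3 the difference is $\dim P/(h^q,g^t)$, which is linear in $t$.

For part 4 we work in the one-dimensional Cohen-Macaulay ring $B=P/V^{[q]}$, in which $g,h,h'$ are non-zero divisors. There we have $h^q\cdot(h'^q,g^t)=g^t\cdot(g^{q-t},h^q)$. Taking colengths gives
$$\dim B/(h^q)+\varphi^q_{(h',V)}(t)=t\dim B/(g)+\varphi^q_{(h,V)}(q-t).$$

In part 5 we apply part 4 with $V$ generated by general linear forms, so that $(h,V)=(h',V)=\mathfrak m$. The constant is determined by $\varphi_{\mathfrak m}^q(q)=q^\nu$. ∎

### 2.2. The quadratic form

Let $Q$ be as in the introduction with $m\ge1$. Let $\mu$ be the number of its summands, so $\mu=m$ for odd $p$ and $\mu=m/2$ for $p=2$.

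**Definition 2.2.** For odd $p$ let $C$ be the $p\times p$ matrix with
$$C_{lj}=\begin{cases}0&\text{if }\frac{p-1}2<\min I(l,j),\\1&\text{if }\frac{p-1}2\in I(l,j),\\2&\text{if }\frac{p-1}2>\max I(l,j).\end{cases}$$
Let $W$ arise from $C$ by replacing each $2$ by $0$. For $p=2$ let $C=\begin{pmatrix}3&1\\1&3\end{pmatrix}$ and $W=\begin{pmatrix}1&1\\1&1\end{pmatrix}$. In both cases put
$$w_j:=(W^\mu)_{j0}\quad\text{and}\quad c_j:=(C^\mu)_{j0}-p^{m-1}.$$

Let $N_q=k[U_1,\dots,U_m]/(U_1^q,\dots,U_m^q)$. For $0\le t<q$ put
$$c^q(t):=\dim\big(Q^tN_q/Q^{t+1}N_q\big)-q^{m-1}.$$

**Lemma 2.3.** *We have $c^q(q-1-t)=-c^q(t)$, $\ c^p(j)=c_j$ and*
$$c^{pq}(qj+t)=q^{m-1}c_j+w_j\,c^q(t).$$

*Proof.* The first claim is Lemma 2.1 (5) applied to $Q$. The second is the case $q=1$ of the third.

To a $k[T]$-module $N$ with $T^qN=0$ we assign the column vector $(\dim T^tN/T^{t+1}N)_{t<q}$. Tensoring with $\delta_\rho$, where $\rho\le q$, multiplies this vector by $M_q(\rho)$. Indeed, for $N=k[T]/(T^s)$ this is the definition of $M_q(\rho)$.

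For odd $p$, the operator $U^2$ on $k[U]/(U^q)$ has blocks of sizes $(q\pm1)/2$. For $p=2$, the operator $U_1U_2$ on $k[U_1,U_2]/(U_1^q,U_2^q)$ has one block of size $q$ and two blocks of each smaller size. So one summand of $Q$ acts by
$$C_q:=2M_q(q/2)\qquad\text{resp.}\qquad C_q:=\sum_{\rho=0}^{q-1}\big(M_q(\rho)+M_q(\rho+1)\big),$$
and the vector of $N_q$ is column $0$ of $C_q^\mu$.

Let $n_0=m/\mu\in\{1,2\}$. The rows and columns of $C_q$ sum to $q^{n_0}$. Hence $\tilde C_q:=C_q-q^{n_0-1}\mathbf 1$ annihilates $\mathbf 1$ on both sides. We claim that
$$C_{pq}=q^{n_0-1}\,C\otimes\mathbf 1+W\otimes\tilde C_q.$$

For odd $p$ we apply Lemma 1.2 (1) with $i=\frac{p-1}2$ and $\rho=\frac q2$. The blocks of $C_{pq}$ are $0$, $C_q$ or $2\cdot\mathbf 1$ according as $C_{lj}$ is $0$, $1$ or $2$.

For $p=2$ we have $I(0,0)=I(1,1)=\{0\}$ and $I(0,1)=I(1,0)=\{1\}$. By Lemma 1.2 (1) the diagonal blocks are $C_q+2q\mathbf 1$, and the other two blocks are $C_q$. This proves the claim.

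Taking powers gives
$$C_{pq}^\mu=q^{m-1}C^\mu\otimes\mathbf 1+W^\mu\otimes\big(C_q^\mu-q^{m-1}\mathbf 1\big).$$
Column $0$ of this identity is the assertion. ∎

### 2.3. The recursion

Let $d=\nu+m-1$ and
$$H_J(e):=\dim P[[U]]/\big(g+Q,\ J^{[q]},\ U_1^q,\dots,U_m^q\big),\qquad\beta_J(e):=H_J(e+1)-p^dH_J(e).$$
Thus $H_{\mathfrak m}$ is the Hilbert-Kunz function of $P[[U]]/(g+Q)$. We write $J\sim J'$ if $\beta_J=\beta_{J'}$.

**Proposition 2.4.**

1. *We have $\beta_J(0)=\sum_{j<p}c_j\,\Delta\varphi^p_J(j)$ and $\beta_J(e+1)=\sum_{j<p}w_j\,\beta_{J_j}(e)$.*
2. *If $\varphi_J^q(t)\approx\varphi_{J'}^q(t)$ for all $q$, or if $\varphi_J^q(t)\approx\varphi_{J'}^q(q-t)$ for all $q$, then $J\sim J'$. In particular $\beta_J=0$ if all $\varphi^q_J$ are affine.*

*Proof.* We decompose $N_q$ into Jordan blocks for $-Q$. Their sizes are at most $q$, and a block of size $s$ contributes $\varphi_J^q(s)$ to $H_J(e)$. The number of blocks of size greater than $t$ is $c^q(t)+q^{m-1}$, and $\varphi_J^q(q)=q^\nu H_J(0)$. Therefore
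$$G_J(e):=H_J(e)-q^dH_J(0)=\sum_{t<q}c^q(t)\,\Delta\varphi_J^q(t).$$
We have $\beta_J(e)=G_J(e+1)-p^dG_J(e)$. Part 2 now follows from $c^q(q-1-t)=-c^q(t)$, which also gives $\sum_tc^q(t)=0$. The formula for $\beta_J(0)=G_J(1)$ follows as well.

Next we split the sum for $G_J(e+1)$ into $p$ segments of length $q$. Lemma 2.3 and Lemma 2.1 (1) give
$$G_J(e+1)=q^dG_J(1)+\sum_{j<p}w_jG_{J_j}(e).$$
Subtracting $p^d$ times this identity from the same identity for $e+1$ proves the recursion. ∎

By part 2, the rules of Lemma 2.1 (2)–(4) give equivalences of ideals. We use one instance repeatedly:
$$\nu=2\ \text{ and }\ g\equiv X^3\bmod Y\quad\Longrightarrow\quad(X^2,Y)\sim\mathfrak m.\tag{2.1}$$

## 3. The Hilbert-Kunz functions of simple singularities

### 3.1. The classical case in odd characteristic

Let $p$ be odd and $g=Y^\varepsilon(X^a+Y^b)$, with $\varepsilon\in\{0,1\}$ and arbitrary $a,b\ge1$. Let $\Sigma=\{1,\dots,a\}\times\{1,\dots,b\}$. For $(u,v)\in\Sigma$ and $0\le j<p$ write
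$$pu=ai+u',\qquad pv-\varepsilon j=bl+v'\qquad\text{with }(u',v')\in\Sigma.$$
Then $0\le i,l<p$. We define $\pi_j(u,v):=(u^*,v')$, where
$$u^*=\begin{cases}0&\text{if }i<\min I(l,j),\\ u'&\text{if }i\in I(l,j)\text{ and }i+l+j\text{ is even},\\ a-u'&\text{if }i\in I(l,j)\text{ and }i+l+j\text{ is odd},\\ a&\text{if }i>\max I(l,j).\end{cases}$$
The matrix $A$ and the vector $\kappa$ are indexed by $\Sigma$ and given by
$$A_{s,s'}:=\sum_{j:\ \pi_j(s)=s'}w_j,\qquad\kappa_{(u,v)}:=\sum_{j=0}^{p-1}c_j\big(\psi_{u,v}(j+1)-\psi_{u,v}(j)\big),$$
where
$$\psi_{u,v}(j):=\varepsilon upj+ab\,D\Big(\frac{up}a,\frac{vp-\varepsilon j}b,j\Big).$$
Digits $j$ with $u^*=0$ do not contribute to $A$. All values of $D$ needed here are given by (1.1).

We now compute the functions $\varphi^q_{(X^u,Y^v)}$ for $0\le u\le a$ and $1\le v\le b$. Reductions of binomials to Han's function also appear in [BCPT] and [CR2]. Splitting off the factor $Y^{\varepsilon t}$ gives
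$$\varphi^q_{(X^u,Y^v)}(t)=\varepsilon uqt+\dim P/\big(X^{uq},\,Y^{vq-\varepsilon t},\,(X^a+Y^b)^t\big).$$
The operator $X^a$ on $k[X]/(X^N)$ has $a$ Jordan blocks, some possibly empty. Their sizes differ by at most one and have mean $N/a$. The same holds for $Y^b$, so
$$\varphi^q_{(X^u,Y^v)}(t)=\varepsilon uqt+ab\,D\Big(\frac{uq}a,\frac{vq-\varepsilon t}b,t\Big).\tag{3.1}$$
In particular $\kappa_{(u,v)}=\beta_{(X^u,Y^v)}(0)$.

Let $(u,v)\in\Sigma$, and replace $q$ by $pq$ and $t$ by $qj+t$ in (3.1). The arguments of $D$ become
$$qi+\frac{u'q}a,\qquad ql+\frac{v'q-\varepsilon t}b,\qquad qj+t.$$
We apply Lemma 1.2 (2) with $\rho=u'q/a$, for which $\rho^*=u^*q/a$. The second argument is affine in $t$, so
$$\varphi^{pq}_{(X^u,Y^v)}(qj+t)\approx\varphi^q_{(X^{u^*},Y^{v'})}(t).$$
By Lemma 2.1 (1) this shows $(X^u,Y^v)_j\sim(X^{u^*},Y^{v'})$. For $u^*=0$ this is the unit ideal. Proposition 2.4 now gives
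$$\beta_{(X^u,Y^v)}(e)=(A^e\kappa)_{(u,v)}.$$

Column $0$ of $W$ contains a single $1$, and every column sum is at most $p$. Hence the row sums of $A$ are at most $\sum_jw_j\le p^{d-2}$, and $p^d-A$ is invertible. Finally $H_{(X^u,Y^v)}(0)=uv$. Summing the geometric series, we obtain the following theorem.

**Theorem 3.1.** *Let $p$ be odd, $d\ge2$ and*
$$R=k[[X,Y,U_1,\dots,U_{d-1}]]/\big(Y^\varepsilon(X^a+Y^b)+U_1^2+\dots+U_{d-1}^2\big).$$
*Put $x=(p^d-A)^{-1}\kappa$. For $(u,v)\in\Sigma$, the Hilbert-Kunz function of $R$ with respect to $(X^u,Y^v,U_1,\dots,U_{d-1})$ is*
$$e\longmapsto(uv+x_{(u,v)})\,p^{de}-(A^ex)_{(u,v)}.$$
*The maximal ideal is the case $(u,v)=(1,1)$.*

### 3.2. The exceptional cases in characteristics three and five

**The case $p=3$.** Here
$$C=\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix},\qquad W=\begin{pmatrix}0&1&0\\1&1&1\\0&1&0\end{pmatrix}.$$
Induction on $d$ gives $(c_0,c_1,c_2)=2^{d-2}(1,0,-1)$, $w_0=w_2$ and $w_0+w_1=2^{d-2}$.

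For $E_6^1$, $E_7^1$ and $E_8^2$ we have $g\equiv X^3+X^2Y^2$ modulo $Y^3$. Therefore
$$\mathfrak m_0+(g)=Y^2(X^2,Y)+(g),\qquad\mathfrak m_1=\mathfrak m,\qquad\mathfrak m_2=P,$$
and $\Delta\varphi^3_{\mathfrak m}=(8,1,0)$. Lemma 2.1 (2), (3) and (2.1) give $\mathfrak m_0\sim\mathfrak m$. Hence $\beta(0)=8\cdot2^{d-2}$ and $\beta(e+1)=2^{d-2}\beta(e)$.

For $E_8^1$ we have $\mathfrak m_0=(g,Y^3)$ and $\mathfrak m_1=\mathfrak m_2=P$. Thus $\Delta\varphi^3_{\mathfrak m}=(9,0,0)$, so $\beta(0)=9\cdot2^{d-2}$ and all later terms vanish.

**The case $p=5$.** The first three rows of $C$ are $(2,2,1,0,0)$, $(2,1,1,1,0)$ and $(1,1,1,1,1)$. We have $c_{4-j}=-c_j$ and $w_{4-j}=w_j$. When $d$ increases by one, both pairs $(c_0,c_1)$ and $(w_1+w_2,\,w_0+w_1)$ are transformed by $(y,z)\mapsto(2y+2z,2y)$. For $d=2$ they are $(1,1)$ and $(1,0)$. Hence
$$(c_0,c_1,c_2)=2^{d-2}(F_d,F_{d-1},0),\qquad w_1+w_2=2^{d-2}F_{d-1}.$$

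Let $g=X^3+XY^4+Y^5$ and $h=X^2-Y^4$. We have $gh\equiv X^5$ modulo $Y^5$ and $g^2\equiv2X^4Y^4$ modulo $\mathfrak m^{[5]}$. It follows that
$$\mathfrak m_0+(g)=(g,Y^5),\qquad\mathfrak m_1=(h,Y^5),\qquad\mathfrak m_2=\mathfrak m,\qquad\mathfrak m_3=\mathfrak m_4=P,$$
and $\Delta\varphi^5_{\mathfrak m}=(15,9,1,0,0)$.

To identify $\mathfrak m_1$ we write $g=Xh+2XY^4+Y^5$ and multiply by $X$ and by $Y$. Modulo $(g,Yh)$ this yields
$$X^2h+2Y^8+XY^5\equiv0\quad\text{and}\quad2XY^5+Y^6\equiv0.$$
Hence $2X^2h\equiv(1+Y^2)Y^6$, and so $Y\mathfrak m_1+(g)=h\,(X^2,Y)+(g)$. Both $Y$ and $h$ are coprime to the irreducible series $g$. Lemma 2.1 and (2.1) give $\mathfrak m_1\sim\mathfrak m$. Thus $\beta(0)=15c_0+9c_1$ and $\beta(e+1)=(w_1+w_2)\beta(e)$.

**Theorem 3.2.** *In every dimension $d\ge2$, the Hilbert-Kunz functions of the five exceptional types are given by the first table of the introduction.* ∎

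### 3.3. The case of characteristic two

Assume first that $m\ge2$. Then $w_0=w_1=c_0=-c_1=w$. With $\eta_J(e):=\beta_J(e)/w^{e+1}$, Proposition 2.4 reads
$$\eta_J(0)=2\dim P/(J^{[2]},g)-2^\nu\dim P/(J,g),\qquad\eta_J(e+1)=\eta_{J_0}(e)+\eta_{J_1}(e).$$
We write $\eta=\eta_{\mathfrak m}$.

**Type $A_n$ in even dimension.** Let $g=X^N$ with $N=n+1$, and let $J=(X^v)$ with $0\le v\le N$. Then $\eta_J(0)=2\min(v,N-v)$.

If $2v\le N$, then $J_0=(X^{2v})$ and $J_1=P$. Otherwise $J_0\subseteq(g)$ and $J_1=(X^{2v-N})$. So each step doubles $v$ modulo $N$, and $\eta(e)=2\operatorname{dist}(2^e,N\mathbb Z)$.

**Types $D$ and $E$ in even dimension.** Modulo $(X^2,Y^2)$, the series $g$ is a unit times $Z^2$ plus a constant times $XYZ$.

If the constant is zero, then $\mathfrak m_0=(g,X^2,Y^2)$ and $\mathfrak m_1=P$. Hence $\eta=8,0,0,\dots$.

If the constant is non-zero, then $\eta(0)=6$ and $\mathfrak m_1=\mathfrak m$. By Lemma 2.1 (1) and (5),
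$$\varphi^q_{\mathfrak m_0}(t)=\varphi^{2q}_{\mathfrak m}(t)\approx\varphi^{2q}_{\mathfrak m}(2q-t)\approx\varphi^q_{\mathfrak m}(q-t).$$
Thus $\mathfrak m_0\sim\mathfrak m$ and $\eta(e)=6\cdot2^e$.

For $m=0$, that is $d=2$, we argue directly. Lemma 2.1 (5) with $t=0$ gives
$$\operatorname{HK}(R,q)=2q^2-\dim P/(\mathfrak m^{[q]}:g^{q-1}).$$
For $q\ge2$, induction on $e$ shows that the colon ideal is $P$ in the first case and $\mathfrak m$ in the second. The resulting functions $2q^2$ and $2q^2-1$ are those of the table with $w=\frac12$.

**Odd dimension.** Now $P=k[[X,Y]]$.

**Lemma 3.3.** *Let $g=hh'$ with $h,h'\in\mathfrak m$, and let $J=(sh,s'h')$ be $\mathfrak m$-primary. Then $\eta_J(e)=2^{e+1}\dim P/(h,h')$.*

*Proof.* Put $L=(h,h')$. Modulo $g$ we have $(h+h')J=(sh+s'h')L$, and both factors are coprime to $g$. Hence $J\sim L$. The same argument gives $L_0\sim L$. Moreover $L_1=L$ and $\eta_L(0)=(2\cdot3-4)\dim P/L$. ∎

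This settles $A_1$. For all other types $g$ lies in $K:=(X^2,Y^2)$. Therefore $\eta(0)=4$ and $\eta(e+1)=\eta_K(e)$, and it remains to study $K$.

- **$A_n$, $n\ge2$.** We have $K=(g,Y^2)$, so $\eta_K=0$.

- **$D_n$, $n\ge5$.** We have $K=(Y\cdot Y,h)$, so $\eta_K(e)=2^{e+2}$ by Lemma 3.3.

- **$D_4$.** Choose $\omega\in k\setminus\mathbb F_2$, and put $y=Y+\omega X$ and $y'=Y+\omega^2X$. Both forms are coprime to $g$, and $g=X^2y'+Xy^2$. Two applications of Lemma 2.1 (4) give
$$K=(X^2,y^2)\sim(y',y^2)\sim(y',X)=\mathfrak m.$$
So $\eta$ is constant.

- **$E_6^0$ and $E_8$.** We have $g\equiv X^3$ modulo $Y^4$. Thus $K_0+(g)=(g,Y^4)$, $\eta_K(0)=24-16=8$ and $K_1=(X,Y^4)$. For $E_6^0$ we get $K_1=(X,g)$, so $\eta_{K_1}=0$. For $E_8$ we have $g\equiv Y^4\cdot Y$ modulo $X$, so $K_1\sim\mathfrak m$ and $\eta(e+2)=\eta(e)$.

- **$E_6^1$ and $E_7$.** Put $h=X^2+Y^3$, so that $g\equiv Xh$ modulo $Y^4$. Then $K_0+(g)=Y^3(X^2,Y)+(g)$, which has colength $9+2=11$. Hence $\eta_K(0)=6$, and $K_0\sim\mathfrak m$ by (2.1).

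  The ideal $K_1$ has colength $16-11=5$ and contains $(XY,h)$, which also has colength $5$. So $K_1=(XY,h)$.

  For $E_7$ we have $g=Xh$, and Lemma 3.3 gives $\eta(e+2)=\eta(e)+3\cdot2^{e+1}$. With the initial values $4,6$ this means $\eta(e)=2^{e+1}+2$.

  For $E_6^1$ we have $g=(X+Y)h+X\cdot XY$, and $h$ is coprime to $g$. Lemma 2.1 (4) gives $K_1\sim(X,h)=(X,Y^3)\sim\mathfrak m$. Hence $\eta(e+2)=2\eta(e)$.

**Theorem 3.4.** *In characteristic two and in every dimension $d\ge2$, the Hilbert-Kunz functions of the simple singularities are given by the second table of the introduction.* ∎

## 4. Extensions and examples

### 4.1. F-signatures and the dependence on the characteristic

**Corollary 4.1.** *The $F$-signature function of a simple singularity is $2q^d-\operatorname{HK}(R,q)$. It is therefore given by Theorems 3.1, 3.2 and 3.4.*

*Proof.* Let $R$ be Gorenstein and $I$ a parameter ideal. By Huneke and Leuschke [HL, proof of Theorem 11], the free rank of $R^{1/q}$ is the colength of $I^{[q]}$ minus the colength of $(I:\mathfrak m)^{[q]}$. For a double point we may take $I$ of colength two, and then $(I:\mathfrak m)=\mathfrak m$. ∎

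Brinkmann's formulas are uniform on residue classes of $p$. This feature survives in all dimensions. For the multiplicity of $A_1$ a sharper statement is proved in [PSSY].

**Corollary 4.2.** *Fix a classical type and a dimension $d$. There is an integer $N$ such that, on each residue class modulo $N$, the entries of $A$ and $\kappa$ are polynomials in $p$ for large $p$. On such a class, $\sum_e\operatorname{HK}(R,p^e)t^e$ is a rational function of $p$ and $t$, and $e_{\rm HK}(R)$ is a rational function of $p$, again for large $p$.*

*Proof.* The number of integer points in a finite set defined by linear inequalities and congruences in the coordinates and in a parameter $p$ is eventually a quasi-polynomial in $p$ (cf. [Wo]).

An entry of $A$ counts the sequences $0=j_0,j_1,\dots,j_m$ with $W_{j_{i-1}j_i}=1$ for all $i$ and $\pi_{j_m}(s)=s'$. This is such a count. In the same way $(C^m)_{j0}$ counts sequences in which each step with entry $2$ carries one of two labels. By (1.1), the value $\psi_{u,v}(j)$ is a rational combination of such counts with the additional parameter $j$. Products and sums over $j$ preserve this property, which handles $\kappa$. Now apply Theorem 3.1 and Cramer's rule. ∎

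### 4.2. Examples

For $d=2$ and odd $p$, the only non-zero weight is $w_{(p-1)/2}=1$. So $A$ describes a partially defined self-map of $\Sigma$, and $A^ex$ is eventually periodic. This is the source of the periodic terms in [Br1].

**Example 4.3.** Consider $D_5$ in characteristic three, so $g=Y(X^2+Y^3)$. The differences of $\psi_{u,v}$ and the maps $\pi_j$ are as follows. A dash marks $u^*=0$.

| $(u,v)$ | $\Delta\psi_{u,v}$ | $\pi_0,\ \pi_1,\ \pi_2$ |
|---|---|---|
| $(1,1)$ | $7,2,0$ | $(2,3),\ (1,2),\ -$ |
| $(1,2)$ | $11,6,1$ | $(1,3),\ (1,2),\ (1,1)$ |
| $(1,3)$ | $12,10,5$ | $-,\ (1,2),\ (2,1)$ |
| $(2,v)$ | $6v+4,\ 6v,\ 6v-4$ | $(2,3),\ (2,2),\ (2,1)$ |

The pairs $(1,1)$ and $(1,3)$ have the same sequence, and so do the three pairs $(2,v)$. The system reduces to
$$A=\begin{pmatrix}0&w_1&w_0\\2w_0&w_1&0\\0&0&2w_0+w_1\end{pmatrix},\qquad\kappa=2^{d-2}\begin{pmatrix}7\\10\\8\end{pmatrix}.$$
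For $d=2$ we have $(w_0,w_1)=(0,1)$ and obtain $\frac{23}{12}q^2-\frac54$ for $q\ge3$, in agreement with [Br1].

For $d=4$ we have $(w_0,w_1)=(1,3)$ and obtain
$$\operatorname{HK}(R,3^e)=\frac{6847}{4997}\,81^e-\frac4{19}\,5^e-\frac{s_e}{263},$$
where $s_0=42$, $s_1=246$ and $s_{e+2}=3s_{e+1}+6s_e$. The first values are $1$, $109$ and $8981$.

The tail involves the powers of $5$ and of $(3\pm\sqrt{33})/2$. So it is not periodic, and no shift of it is eventually a constant multiple of it. For diagonal hypersurfaces such a shift always exists (cf. [HM, Theorem 5.7]).

**Example 4.4.** The simple threefold singularities in characteristic two have the following Hilbert-Kunz multiplicities.

| $A_1$ | $A_{n\ge2}$ | $D_4$ | $D_{n\ge5}$ | $E_6^1$ | $E_7$ | $E_6^0$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $\frac43$ | $\frac32$ | $\frac{11}7$ | $\frac{19}{12}$ | $\frac{50}{31}$ | $\frac{34}{21}$ | $\frac{13}8$ | $\frac{103}{63}$ |

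### 4.3. Open questions

Our results cover the maximal ideal and the ideals of Theorem 3.1. They do not cover arbitrary $\mathfrak m$-primary ideals, for which one would want an answer to the following question.

**Question 4.5.** What is the multiplicity of each indecomposable maximal Cohen-Macaulay module in $R^{1/q}$, for a simple singularity $R$ of dimension at least three?

**Question 4.6.** Can the non-zero eigenvalues of $A$ be described uniformly in terms of $p$, $d$ and the root system?
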